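\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{setup}[thm]{Setup}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\fm{\mathfrak{m}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\crdeg}{crdeg}
\DeclareMathOperator{\CIdim}{CIdim}
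\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tp}{end}

\begin{document}

\title[Growth of Betti numbers and the critical degree]{Effective bounds for the growth of Betti numbers and for the critical degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of finite complete intersection dimension $g$ and complexity $c\ge2$ over a local ring.
Avramov, Gasharov and Peeva proved that the Betti numbers of $M$ increase strictly beyond a finite threshold, the critical degree.
We solve the problem of bounding this threshold by Betti numbers in arbitrary complexity; the case $c=2$ is due to Avramov and Buchweitz.
Put $B=\beta_g(M)+\cdots+\beta_{g+c-1}(M)$.
We show that the critical degree is less than $g+2(2^ccB)^{2^{c-2}}$, and that a double exponential in $c$ cannot be avoided.
Nevertheless, we prove that the Betti numbers already increase strictly from degree $g+2^{c-1}c^2B$ on.
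This linear dependence on $B$ is optimal for every $c$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article $R$ is a commutative noetherian local ring, and $R$-modules are finitely generated.

Over a complete intersection, the tail of a minimal free resolution is very regular.
Gulliksen \cite{Gul} showed that the even and the odd Betti numbers of a module are eventually given by two polynomials, and Avramov \cite{Avr} showed that these have the same leading term.
Eisenbud \cite{Eis} constructed endomorphisms of the resolution that are eventually surjective, and Eisenbud and Peeva \cite{EP} described the resolutions of sufficiently high syzygies.
The beginning of the resolution need not follow any of these patterns.
One therefore wants to know where the tail starts.

Avramov, Gasharov and Peeva \cite[Section~7]{AGP} made this precise by introducing the {\em critical degree} $\crdeg_R(M)$.
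It is the degree after which the minimal resolution of $M$ admits a surjective endomorphism of negative degree.
Suppose that $M$ has finite complete intersection dimension $g$, as every nonzero module over a complete intersection does, and let $c$ be its complexity.
They proved that $\crdeg_R(M)$ is finite and that, if $c\ge2$, the Betti numbers $\beta_n^R(M)$ increase strictly for $n>\crdeg_R(M)$.

The finiteness comes from a noetherian argument, which leaves the problem of finding an effective bound.
For $c\le1$ one has $\crdeg_R(M)\le g$; see \cite{Eis,AGP}.
For $c\ge2$ there is no bound in terms of $g$ and $c$ alone, because taking cosyzygies postpones the tail as long as one likes.
For $c=2$, Avramov and Buchweitz \cite{AB} bounded $\crdeg_R(M)-g$ linearly in terms of $\beta^R_g(M)$ and $\beta^R_{g+1}(M)$, by means of a structure theory that is special to codimension two.
The critical degree of a given module can be computed \cite{AG}, but to our knowledge no a priori bound has been available for any $c\ge3$, either for the critical degree or for the onset of strict growth.

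We solve both problems in every complexity.
The bounds depend only on $g$, on $c$, and on the sum
\[
B_R(M):=\beta^R_g(M)+\beta^R_{g+1}(M)+\cdots+\beta^R_{g+c-1}(M).
\]
In particular, they are independent of the ring.
We begin with the growth of the Betti numbers.

\begin{thm}[Theorem~\ref{growth}]\label{introA}
Let $M$ be an $R$-module with $\CIdim_R(M)=g<\infty$ and $\cx_R(M)=c\ge2$, and put $B=B_R(M)$.
Then
\[
\beta^R_n(M)>\beta^R_{n-1}(M)\qquad\text{for all } n\ge g+2^{c-1}c^2B.
\]
\end{thm}
\noindent
Theorem~\ref{growth} also gives a lower bound of order $n^{c-2}$ for the difference of the two sides.

For the critical degree we obtain a polynomial bound in $B$.
When $c=2$ it is linear, like that of Avramov and Buchweitz, though with a worse constant.

\begin{thm}[Theorem~\ref{critical}]\label{introB}
With $M$, $g$, $c$, $B$ as above, put $U=(2^ccB)^{2^{c-2}}$.
\begin{enumerate}[\rm(1)]
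\item
One has $\crdeg_R(M)<g+2U$.
\item
In the range $n\ge g+2U$, the number $\beta_n^R(M)$ is given by one polynomial for even $n$ and by one polynomial for odd $n$.
\end{enumerate}
\end{thm}

The gap between these two theorems is not an artifact of the proofs.

\begin{thm}[Theorems~\ref{sharp1} and \ref{sharp2}]\label{introC}
Let $R=\mathbb{C}[x_1,\ldots,x_c]/(x_1^2,\ldots,x_c^2)$.
\begin{enumerate}[\rm(1)]
\item
If $c\ge2$, there are $R$-modules $M$ of complexity $c$, with $B_R(M)$ arbitrarily large, such that $\beta^R_n(M)<\beta^R_{n-1}(M)$ for some $n\ge B_R(M)/4^{c+1}$.
\item
If $c\ge66$, there is an $R$-module $M$ of complexity $c$ with
\[
B_R(M)\le 8^c\qquad\text{and}\qquad\crdeg_R(M)\ge 2^{2^{\lfloor c/22\rfloor-1}}.
\]
\end{enumerate}
\end{thm}
\noindent
The Betti numbers of the modules in (2) increase strictly after at most $c^216^c$ steps.
For large $c$ this is far below the critical degree, so Theorem~\ref{introA} cannot be obtained by bounding the critical degree.

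The proofs start from the resolution of Shamash \cite{Sha} and Eisenbud \cite{Eis}, which computes Ext from two matrices over a polynomial ring in $c$ variables.
The size of these matrices is controlled by $B$.
For Theorem~\ref{introA} we express $\beta_n-\beta_{n-1}$ through the first difference of the Hilbert function of a single kernel.
A weak form of Macaulay's theorem bounds this difference from below in every degree, with no regularity hypothesis.
The main term of the resulting estimate is positive because its coefficient is the rank of a syzygy over a generic hypersurface.
Theorem~\ref{introB} uses the method of Caviglia and Sbarra \cite{CS} and of Chardin, Fall and Nagel \cite{CFN} for bounding regularity.
Theorem~\ref{introC}(2) rests on Koh's version \cite{Koh} of the examples of Mayr and Meyer \cite{MM}.

Here is a plan of the article.
Section~2 recalls cohomology operators and their relation to the critical degree.
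Section~3 introduces the two matrices and estimates their sizes and ranks.
Sections~4 and 5 prove Theorems~\ref{introA} and \ref{introB}, and Section~6 constructs the examples.

\section{Preliminaries}

This section fixes terminology and records the known results on which we rely.
General references are \cite{IFR} for free resolutions and \cite{Ebook} for graded modules.

\subsection{Conventions and basic facts}

\begin{conv}
Complexes of $R$-modules are indexed homologically, and $F[q]_n=F_{n-q}$.
The Betti number $\beta^R_n(M)$ is the rank of the $n$th module in the minimal free resolution of $M$.
The {\em complexity} $\cx_R(M)$ is the least integer $d\ge0$ such that $\beta^R_n(M)=O(n^{d-1})$.

For a graded vector space $T$, we let $\tp(T)$ be the supremum of the degrees in which $T$ is nonzero.
For a graded module $W$ over a polynomial ring $S$, we write $\Gamma(W)$ for the submodule of elements killed by a power of the irrelevant ideal $S_+$.
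Castelnuovo--Mumford regularity is denoted by $\reg$.
\end{conv}

\begin{dfn}[\cite{AGP}]
Let $M$ be a nonzero $R$-module with minimal free resolution $F$.
\begin{enumerate}[\rm(1)]
\item
A {\em quasi-deformation of codimension $c$} consists of a flat local homomorphism $R\to R'$ and a presentation $R'=Q/(f_1,\ldots,f_c)$, where $Q$ is a noetherian local ring and $f_1,\ldots,f_c$ is a regular sequence.
The {\em complete intersection dimension} $\CIdim_R(M)$ is the infimum of $\pd_Q(M\otimes_RR')-c$ over all quasi-deformations.
\item
The {\em critical degree} $\crdeg_R(M)$ is the infimum of the integers $s\ge-1$ with the following property: for some $q>0$ there is a morphism of complexes $F\to F[q]$ whose component $F_{n+q}\to F_n$ is surjective for all $n>s$.
\end{enumerate}
\end{dfn}

\begin{fact}[{\cite[Theorems~1.4 and 5.9]{AGP}}]\label{deform}
Suppose that $\CIdim_R(M)=g<\infty$.
Then $g=\depth R-\depth M$, and $c=\cx_R(M)$ is finite.
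There is a quasi-deformation of codimension exactly $c$ such that $Q$ has infinite residue field and $\pd_Q(M\otimes_RR')$ is finite.
By the Auslander--Buchsbaum formula, this projective dimension equals $g+c$.
\end{fact}

\subsection{Cohomology operators}

In the next two facts, $Q$ is a noetherian local ring with residue field $k$, and $R=Q/(f_1,\ldots,f_c)$ for a regular sequence $f_1,\ldots,f_c$.
We put $S=k[\chi_1,\ldots,\chi_c]$ and write $S_m$ for the space of forms of degree $m$.

\begin{fact}[{\cite[Section~1]{Eis}}]\label{operators}
Every complex $F$ of free $R$-modules carries morphisms $\chi_1,\ldots,\chi_c\colon F\to F[2]$.
Up to homotopy they are well defined, are compatible with shifts, and commute with all morphisms of complexes of free modules.
Thus $\Ext_R^*(X,k)$ is an $S$-module, naturally in the bounded complex $X$, on which each $\chi_i$ raises the cohomological degree by two.
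\end{fact}

\begin{fact}[{\cite{Sha}, \cite[Section~7]{Eis}}]\label{shamash}
Let $N$ be an $R$-module and let $(G,\partial)$ be its minimal free resolution over $Q$.
There is a {\em system of higher homotopies} on $G$, that is, a family of endomorphisms $\sigma_\alpha$ of degree $2|\alpha|-1$, indexed by $\alpha\in\mathbb{N}^c$, with $\sigma_0=\partial$ and
\[
\sum_{\alpha+\alpha'=\gamma}\sigma_\alpha\sigma_{\alpha'}=
\begin{cases}
f_i\cdot\mathrm{id}&\text{if $\gamma$ is the $i$th unit vector},\\
0&\text{otherwise}.
\end{cases}
\]
Put $V^i=\Hom_Q(G_i,k)$.
For any such system, the complex
\[
C^n=\bigoplus_{2m+i=n}S_m\otimes_kV^i,\qquad D=\sum_\alpha\chi^\alpha\otimes\Hom_Q(\sigma_\alpha,k)
\]
satisfies $H^*(C)\cong\Ext^*_R(N,k)$ as $S$-modules.
In particular, if $\pd_Q(N)<\infty$, then $\Ext_R^*(N,k)$ is finitely generated over $S$ and $\cx_R(N)\le c$.
\end{fact}

The critical degree can be read off from this module structure.
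The next lemma is essentially contained in \cite[Section~7]{AGP}; we prove it in the form that we need.

\begin{lem}\label{socle}
Let $M$ be an $R$-module of infinite projective dimension.
Let $R\to R'\gets Q$ be a quasi-deformation such that $M'=M\otimes_RR'$ has finite projective dimension over $Q$, and let $k'$ be the residue field of $R'$.
Then
\[
\crdeg_R(M)=\max\{-1,\ \tp\Gamma(\Ext^*_{R'}(M',k'))\}.
\]
\end{lem}

\begin{proof}
Let $k$ be the residue field of $R$ and $F$ the minimal resolution of $M$.
Put $E=\Hom_R(F,k)$ and $E'=\Ext^*_{R'}(M',k')=E\otimes_kk'$.
A morphism $\mu\colon F\to F[q]$ induces a map $\mu^*\colon E\to E$ of degree $q$.
By Nakayama's lemma, $F_{n+q}\to F_n$ is surjective if and only if $\mu^*$ is injective on $E^n$.

Suppose that $q>0$ and that $\mu^*$ is injective on $E^{>s}$.
The map $\mu^*\otimes k'$ commutes with the $\chi_i$ by Fact~\ref{operators}.
Hence it maps the finite-dimensional graded space $\Gamma(E')^{>s}$ injectively to itself while raising degrees, and so this space is zero.
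This proves the inequality $\ge$.

Now let $s$ denote the right-hand side.
Let $\mathcal{A}\subseteq\End_k(E)$ be the graded algebra spanned by the maps $\mu^*$ of even degree $q\ge0$; it is the image of $\Ext_R^{\mathrm{even}}(M,M)$.
By flatness, the corresponding algebra for $M'$ is $\mathcal{A}\otimes_kk'$, and the operators $\chi_i$ are central in it.
Write $\chi_i=\sum_j\zeta_{ij}\otimes a_j$ with $\zeta_{ij}\in\mathcal{A}^2$ and with $a_j\in k'$ linearly independent over $k$.
Then each $\zeta_{ij}$ is central in $\mathcal{A}$, so $\mathcal{Z}=k[\zeta_{ij}]$ is a finitely generated commutative graded algebra.
Since $E'$ is finitely generated over $\mathcal{Z}\otimes_kk'$, the module $E$ is finitely generated over $\mathcal{Z}$.

An element of $E^{>s}$ killed by $\mathcal{Z}_+$ is killed by all the $\chi_i$, and hence is zero.
Thus $\mathcal{Z}_+$ is not an associated prime of the nonzero module $E^{>s}$.
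By homogeneous prime avoidance, some homogeneous element of $\mathcal{Z}_+$ is injective on $E^{>s}$.
This element has the form $\mu^*$, and so $\crdeg_R(M)\le s$.
\end{proof}

\section{Two matrices that compute Ext}

We now reduce to a special situation and study the complex of Fact~\ref{shamash} in it.

\begin{setup}\label{setup}
Let $Q$ be a noetherian local ring with infinite residue field $k$.
Let $R=Q/(f_1,\ldots,f_c)$ for a regular sequence of length $c\ge2$, and let $N$ be an $R$-module with
\[
\pd_Q(N)\le c\qquad\text{and}\qquad\cx_R(N)=c.
\]
Put $\beta_n=\beta^R_n(N)$, $b_i=\beta_i^Q(N)$ and $B=\beta_0+\cdots+\beta_{c-1}$.
Fix $G$, $\sigma_\alpha$ and $(C,D)$ as in Fact~\ref{shamash}.
\end{setup}

\begin{lem}\label{reduction}
Let $M$ be a module over a noetherian local ring, of finite complete intersection dimension $g$ and complexity $c\ge2$.
Then there is a module $N$ as in Setup~\ref{setup} such that $\beta_{g+n}(M)=\beta_n$ for all $n\ge0$ and $\crdeg(M)\le g+\crdeg(N)$.
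\end{lem}

\begin{proof}
Take a quasi-deformation as in Fact~\ref{deform}.
Let $M'$ be the base change of $M$ to $R'$, let $F'$ be its minimal resolution, and let $N$ be its $g$th syzygy over $R'$.
The assertion on Betti numbers is clear, and it gives $\cx_{R'}(N)=c$.
As $\pd_Q(R')=c$, the first syzygy $\Omega L$ of an $R'$-module $L$ satisfies $\pd_Q(\Omega L)\le\max\{c,\pd_Q(L)-1\}$.
Hence $\pd_Q(N)\le c$.
The projection $F'\to F'_{\ge g}$ identifies $\Ext^n_{R'}(N,k)$ with $\Ext^{g+n}_{R'}(M',k)$ for $n\ge0$, compatibly with the operators.
The last assertion therefore follows from Lemma~\ref{socle}.
\end{proof}

For the rest of this section we work in Setup~\ref{setup}.
The complex $G$ becomes split exact after inverting $f_1$.
Therefore the integers $A_i=\sum_{j\le i}(-1)^{i-j}b_j$ are ranks of projective $Q[1/f_1]$-modules.
They are non-negative and vanish for $i\ge c$, so that
\begin{equation}\label{eq:A}
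\sum_ib_it^i=(1+t)A(t),\qquad\text{where } A(t)=\sum_{i=0}^{c-1}A_it^i.
\end{equation}
In particular, we may define
\[
h:=\sum_{i\text{ even}}b_i=\sum_{i\text{ odd}}b_i\ \ge1.
\]

We first bound $h$.
The inequality \eqref{eq:change} below is a classical change of rings estimate.
We derive it from the filtration of a perfect complex by shifts of $N$; compare \cite{GJT} and \cite[Section~5]{Mat}.

\begin{lem}\label{size}
One has $h\le2^{c-1}B$.
\end{lem}

\begin{proof}
The Koszul resolution of $R$ over $Q$ shows that $H_j(R\otimes_QG)=\Tor_j^Q(R,N)$ is a direct sum of $\binom cj$ copies of $N$.
So the good truncations filter $R\otimes_QG$, in the derived category of $R$, with factors $N[j]^{\oplus\binom cj}$.
Applying $k\otimes^{\mathbb L}_R-$ and counting dimensions, we get
\begin{equation}\label{eq:change}
b_i\le\sum_{j=0}^i\binom cj\beta_{i-j}.
\end{equation}
Now sum over $i=c-1,c-3,\ldots$.
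The left-hand sides add up to $h$, because $b_i=0$ for $i>c$.
On the right, only $\beta_0,\ldots,\beta_{c-1}$ occur.
The coefficient of each is a sum of numbers $\binom cj$ over distinct $j$ of a fixed parity, and so is at most $2^{c-1}$.
\end{proof}

\begin{nota}\label{matrices}
For $\ep\in\{0,1\}$, consider the following free modules of rank $h$ over the standard graded ring $S$:
\[
L_\ep=\bigoplus_{i\equiv\ep}S(-\lceil i/2\rceil)^{b_i},\qquad
L'_\ep=\bigoplus_{i\not\equiv\ep}S(-\lfloor i/2\rfloor)^{b_i}.
\]
Here and below, congruences are modulo $2$.
If $n=2m-\ep$, then $(L_\ep)_m=C^n$ and $(L'_\ep)_m=C^{n+1}$.
Thus $D$ amounts to two degree-preserving $S$-linear maps
\[
\varphi_\ep\colon L_\ep\to L'_\ep\qquad(\ep=0,1).
\]
Let $z_\ep$ be the rank of $\Ker\varphi_\ep$, and put $a_\ep=\sum_{i\not\equiv\ep}A_i$.
\end{nota}

The following inequality is the source of the strict growth.

\begin{prop}\label{positive}
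One has $z_\ep-a_\ep\ge1$ for $\ep=0,1$.
\end{prop}

\begin{proof}
As $k$ is infinite, there is a nonzero point $\bar u\in k^c$ at which both $\varphi_0$ and $\varphi_1$ attain their generic ranks.
Lift it to $u\in Q^c$, and put $f=\sum u_if_i$ and $P=Q/(f)$.
After renumbering, $u_1$ is a unit, and then $f,f_2,\ldots,f_c$ is a regular sequence defining $R$.
Since $\cx_R(N)>c-1$, Fact~\ref{shamash} applied to $P\to R$ shows that $\pd_P(N)=\infty$.

The element $f_2$ is regular on $P$ and kills $N$.
So the minimal $P$-resolution of $N$ becomes split exact after inverting $f_2$, and the $(n+1)$st syzygy of $N$ over $P$ becomes projective of rank
\[
\rho_n=\sum_{i=0}^n(-1)^{n-i}\beta_i^P(N).
\]
This syzygy is a nonzero submodule of a free $P$-module, so it stays nonzero after inverting $f_2$.
Hence $\rho_n\ge1$ for every $n\ge0$.

We compute $\rho_n$ for large $n\equiv\ep$.
The maps $\sum_{|\alpha|=j}u^\alpha\sigma_\alpha$, for $j\ge0$, form a system of higher homotopies for the single element $f$.
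Thus $\Ext_P^*(N,k)$ is the cohomology of the complex $\bar C$ of $k[\chi]$-modules obtained from $C$ by the substitution $\chi_i\mapsto\bar u_i\chi$.
Let $\bar Z^n$ denote its cocycles of degree $n$.
Then $\beta_i^P(N)=\dim\bar Z^i+\dim\bar Z^{i-1}-\dim\bar C^{i-1}$, whence
\[
\rho_n=\dim\bar Z^n-\sum_{i=0}^{n-1}(-1)^{n-1-i}\dim\bar C^i.
\]
For $n\ge c$, the differential $\bar C^n\to\bar C^{n+1}$ is the matrix $\varphi_\ep$ evaluated at $\bar u$, so $\dim\bar Z^n=z_\ep$.
By \eqref{eq:A}, the Hilbert series of $\bar C$ is $(1+t)A(t)/(1-t^2)$.
The alternating sum is therefore the coefficient of $t^{n-1}$ in $A(t)/(1-t^2)$, which equals $a_\ep$ for $n\ge c$.
Thus $z_\ep-a_\ep=\rho_n\ge1$.
\end{proof}

\section{Strict growth of Betti numbers}

In this section $S$ is a standard graded polynomial ring in $c\ge2$ variables $\chi_1,\ldots,\chi_c$ over a field.
For $m\ge0$ we put
\[
s_m=\dim S_m=\binom{m+c-1}{c-1},\qquad s'_m=s_m-s_{m-1}=\binom{m+c-2}{c-2},
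\]
and we let both be zero for $m<0$.
The sequence $s'_m$ is non-decreasing, and $s'_m/s_m=(c-1)/(m+c-1)$ for $m\ge0$.

We begin with two standard facts on Hilbert functions.
The second is a weak form of Macaulay's theorem.

\begin{lem}\label{density}
Let $Z$ be a graded submodule of rank $z$ of a finitely generated free $S$-module whose generators have non-negative degrees.
\begin{enumerate}[\rm(1)]
\item
One has $\dim Z_m\le zs_m$ for all $m$.
\item
One has $\dim Z_{m-1}/s_{m-1}\le\dim Z_m/s_m$ for all $m\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a\ge0$, multiplication by $\chi_1^a$ embeds $S(-a)$ in $S$.
So we may assume that $Z\subseteq S^r$.
Filtering $S^r$ by coordinates, we obtain a filtration of $Z$ whose factors are homogeneous ideals, exactly $z$ of which are nonzero.
This proves (1), and reduces (2) to the case of an ideal $I$.
Passing to an initial ideal, we may take $I$ to be monomial.

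For each monomial $\chi^\alpha$ of degree $m-1$ and each $i$, join $\chi^\alpha$ to $\chi^\alpha\chi_i$ by an edge of weight $\alpha_i+1$.
The total weight at a monomial of degree $m-1$ is $m+c-1$, and the total weight at a monomial of degree $m$ is $m$.
Every edge starting in $I_{m-1}$ ends in $I_m$, so $(m+c-1)\dim I_{m-1}\le m\dim I_m$.
This is (2), because $s_m/s_{m-1}=(m+c-1)/m$.
\end{proof}

Applying the first part to an image and the second to a kernel gives an estimate that holds in all positive degrees.

\begin{lem}\label{kernel}
Let $\varphi\colon L\to L'$ be a degree-preserving map of finitely generated free $S$-modules whose generators have non-negative degrees.
Let $w$ be the sum of the degrees of a homogeneous basis of $L$, and let $z$ be the rank of $Z=\Ker\varphi$.
Then for all $m\ge1$ one has
\[
\dim Z_m-\dim Z_{m-1}\ge s'_m\left(z-\frac{(c-1)w}{m+c-1}\right).
\]
\end{lem}

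\begin{proof}
Let $r$ be the rank of $L$.
For $a\ge0$ we have $s_m-s_{m-a}=\sum_{j=0}^{a-1}s'_{m-j}\le as'_m$, and hence $\dim L_m\ge rs_m-ws'_m$.
By Lemma~\ref{density}(1), the image of $\varphi$ has dimension at most $(r-z)s_m$ in degree $m$.
Thus $\dim Z_m\ge zs_m-ws'_m$.
Now Lemma~\ref{density}(2) yields
\[
\dim Z_m-\dim Z_{m-1}\ge\left(1-\frac{s_{m-1}}{s_m}\right)\dim Z_m
=\frac{s'_m}{s_m}\dim Z_m\ge s'_m\left(z-\frac{ws'_m}{s_m}\right).\qedhere
\]
\end{proof}

We can now prove the first main theorem.

\begin{thm}\label{growth}
Let $M$ be an $R$-module with $\CIdim_R(M)=g<\infty$ and $\cx_R(M)=c\ge2$, and put $B=B_R(M)$.
Then for every $n\ge1$ one has
\[
\beta^R_{g+n}(M)-\beta^R_{g+n-1}(M)>\binom{\lceil n/2\rceil+c-2}{c-2}\left(1-\frac{2^{c-1}c^2B}{n}\right).
\]
In particular, the left-hand side is positive for $n\ge2^{c-1}c^2B$.
\end{thm}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to estimate $\beta_n-\beta_{n-1}$ in Setup~\ref{setup}.
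Write $n=2m-\ep$ with $\ep\in\{0,1\}$, so that $m=\lceil n/2\rceil\ge1$.
Let $Z^j$ be the space of cocycles in $C^j$.
From $\beta_j=\dim Z^j+\dim Z^{j-1}-\dim C^{j-1}$ we obtain
\begin{equation}\label{eq:difference}
\beta_n-\beta_{n-1}=\bigl(\dim Z^n-\dim Z^{n-2}\bigr)-\bigl(\dim C^{n-1}-\dim C^{n-2}\bigr).
\end{equation}

The spaces $Z^n$ and $Z^{n-2}$ are the components of $\Ker\varphi_\ep$ in degrees $m$ and $m-1$.
The module $L_\ep$ has $h$ generators, each of degree at most $(c+1)/2$.
As $m+c-1>n/2$, Lemma~\ref{kernel} gives
\[
\dim Z^n-\dim Z^{n-2}\ge s'_m\left(z_\ep-\frac{(c^2-1)h}{2(m+c-1)}\right)>s'_m\left(z_\ep-\frac{c^2h}{n}\right).
\]

By \eqref{eq:A}, the Hilbert series of $C$ is $(1+t)A(t)/(1-t^2)^c$.
So the second bracket in \eqref{eq:difference} is the coefficient of $t^{n-1}$ in $A(t)/(1-t^2)^{c-1}$.
Since the $A_i$ are non-negative,
\[
\dim C^{n-1}-\dim C^{n-2}=\sum_{i\not\equiv\ep}A_i\,s'_{(n-1-i)/2}\le a_\ep s'_m.
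\]
Substituting both estimates in \eqref{eq:difference}, we find
\[
\beta_n-\beta_{n-1}>s'_m\left(z_\ep-a_\ep-\frac{c^2h}{n}\right).
\]
The theorem follows from Proposition~\ref{positive} and Lemma~\ref{size}.
\end{proof}

Over a fixed complete intersection, the number of generators suffices.

\begin{cor}
Let $R$ be a complete intersection of multiplicity $e$, and let $M$ be a maximal Cohen--Macaulay $R$-module of complexity $c\ge2$.
Then $\beta^R_n(M)>\beta^R_{n-1}(M)$ for all $n\ge c^2(2e)^{c-1}\beta_0^R(M)$.
\end{cor}

\begin{proof}
Here $g=0$.
Extend the residue field so that it is infinite, and factor out a minimal reduction of the maximal ideal.
This preserves the Betti numbers of $M$ and produces an artinian ring of length $e$, with maximal ideal $\fm$, say.
Over this ring the $(n+1)$st syzygy lies in $\fm F_n$, where $F$ is the minimal resolution.
Hence $\beta_{n+1}^R(M)\le(e-1)\beta_n^R(M)$, and so $B_R(M)\le e^{c-1}\beta_0^R(M)$.
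Now apply Theorem~\ref{growth}.
\end{proof}

\section{The critical degree}

By Lemma~\ref{socle}, we have to bound the degrees of the torsion in Ext.
This torsion lies in the cokernels of the maps $\varphi_\ep$, so a bound on their regularity will do.
Bounds of the following type are proved in \cite{CS} for ideals and in \cite{CFN} for modules.
We include an argument along their lines, in order to have a simple explicit constant.

\begin{lem}\label{regularity}
Let $S$ be a standard graded polynomial ring in $c\ge2$ variables over an infinite field $k$.
Let $W$ be the cokernel of a degree-preserving map $L\to L'$ of finitely generated free $S$-modules.
Assume that $L'$ has rank $h$ and is generated in degrees between $0$ and $l$, and that $L$ is generated in degrees at most $l+1$.
Then
\[
\reg W<\bigl((l+1)(h+1)\bigr)^{2^{c-2}}.
\]
\end{lem}

\begin{proof}
Choose coordinates $y_c,\ldots,y_1$ successively so that, for $W_j=W/(y_{j+1},\ldots,y_c)W$, the module $K_j=(0:_{W_j}y_j)$ has finite length.
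We regard $W_j$ as a module over $k[y_1,\ldots,y_j]$, where it has a presentation of the same shape as that of $W$.
Put
\[
T_j=\Gamma(W_j),\qquad t_j=\dim_kT_j,\qquad r_j=\max\{l,\reg W_j\}.
\]
By \cite[Proposition~20.20]{Ebook},
\begin{equation}\label{eq:section}
\reg W_j=\max\{\tp T_j,\ \reg W_{j-1}\}.
\end{equation}

Let $j\ge1$.
Since $y_j$ is regular on $W_j/T_j$, the module $T_j/y_jT_j$ embeds in $T_{j-1}$.
It has the same dimension as $K_j$, and $T_j$ lives in degrees $0,\ldots,r_j$.
Therefore
\begin{equation}\label{eq:length}
\dim_kK_j\le t_{j-1},\qquad t_j\le(r_j+1)t_{j-1}.
\end{equation}

Now let $j\ge2$.
The module $K_j(-1)$ is isomorphic to $\Tor_1^{k[y_1,\ldots,y_j]}(W_j,k[y_1,\ldots,y_{j-1}])$.
It is thus a quotient of the kernel of the presentation matrix of $W_{j-1}$, and this kernel has regularity at most $r_{j-1}+2$.
So $K_j$ is generated in degrees at most $r_{j-1}+1$.
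It follows that $K_j$ is nonzero in every degree from $r_{j-1}+1$ up to $\tp K_j$, whence
\[
\tp T_j=\tp K_j\le r_{j-1}+\dim_kK_j.
\]
Together with \eqref{eq:section} and \eqref{eq:length}, this gives $r_j\le r_{j-1}+t_{j-1}$.

Put $v_j=r_j+1+t_j$.
For $j\ge2$ we have shown that $r_j+1\le v_{j-1}$, and then \eqref{eq:length} gives $v_j\le v_{j-1}(1+t_{j-1})\le v_{j-1}^2$.
Over $k[y_1]$ every module has projective dimension at most one, so $r_1=l$.
As $t_0\le h$, we get $v_1\le(l+1)(h+1)$.
Consequently $r_c+1\le v_{c-1}\le v_1^{2^{c-2}}$, as required.
\end{proof}

\begin{thm}\label{critical}
Let $M$ be an $R$-module with $\CIdim_R(M)=g<\infty$ and $\cx_R(M)=c\ge2$.
Put $B=B_R(M)$ and $U=(2^ccB)^{2^{c-2}}$.
\begin{enumerate}[\rm(1)]
\item
One has $\crdeg_R(M)<g+2U$.
\item
In the range $n\ge g+2U$, the number $\beta_n^R(M)$ is given by one polynomial for even $n$ and by one polynomial for odd $n$.
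\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to prove the assertions, with $g=0$, for a module $N$ as in Setup~\ref{setup}.
The maps $\varphi_\ep$ satisfy the hypotheses of Lemma~\ref{regularity} with $l=\lfloor c/2\rfloor$.
By Lemma~\ref{size} we have $(l+1)(h+1)\le2ch\le2^ccB$.
Hence
\[
\reg(\Coker\varphi_\ep)<U\qquad(\ep=0,1).
\]
Put $W^n=C^n/D(C^{n-1})$.
This is the component of degree $\lfloor n/2\rfloor$ of $\Coker\varphi_\ep$, where $\ep\equiv n+1$.

(1) The $S$-module $\Ext_R^*(N,k)=H^*(C)$ is a submodule of $\bigoplus_nW^n$.
If its torsion is nonzero in degree $n$, then $\lfloor n/2\rfloor\le\reg(\Coker\varphi_\ep)<U$, and so $n<2U$.
Now apply Lemma~\ref{socle}.

(2) One has $\beta_n=\dim W^n+\dim W^{n+1}-\dim C^{n+1}$.
For $n\ge2U$, each term is a value of the Hilbert function of some $\Coker\varphi_\ep$ or $L'_\ep$, in a degree that is at least $U$.
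These modules have regularity less than $U$, so in such degrees their Hilbert functions agree with their Hilbert polynomials.
\end{proof}

\section{Sharpness of the bounds}

In this final section $k=\mathbb{C}$ and $R=k[[x_1,\ldots,x_c]]/(x_1^2,\ldots,x_c^2)$ with $c\ge2$.
Every nonzero $R$-module has complete intersection dimension zero.
As before, $S=k[\chi_1,\ldots,\chi_c]$.

The Poincar\'e series of $k$ over $R$ is $1/(1-t)^c=(1+t)^c/(1-t^2)^c$.
Hence the differential in Fact~\ref{shamash} vanishes for $N=k$, and
\[
\Ext_R^*(k,k)\cong S\otimes_kV,\qquad\dim V^j=\binom cj.
\]
This lets us turn matrices over $S$ into $R$-modules.
The construction is a variant of the one used by Avramov and Iyengar \cite{AI} to realize modules over rings of cohomology operators.

\begin{lem}\label{realize}
Let $\psi\colon S(-e)^q\to S^p$ be a degree-preserving map, where $e\ge1$ and $q>p\ge1$.
There is an $R$-module $M$ with $\cx_R(M)=c$ and $B_R(M)\le(p+q)4^{c+e-1}$, for which there are exact sequences
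\[
0\to\bigoplus_{2m+j=n+2e-1}(\Coker\psi)_m\otimes V^j\to\Ext_R^n(M,k)\to\bigoplus_{2m+j=n+2e}(\Ker\psi)_m\otimes V^j\to0
\]
for all $n\ge0$, compatible with the action of $S$.
\end{lem}

\begin{proof}
Each entry of $\psi$, applied to the identity of $k$, gives a class in $\Ext^{2e}_R(k,k)$.
These classes form a morphism $\theta\colon k^p\to k^q[2e]$ in the derived category such that $\Ext^*_R(\theta,k)=\psi\otimes V$.
Complete it to an exact triangle
\[
k^q[2e-1]\to X\to k^p\xrightarrow{\theta}k^q[2e].
\]
Let $F$ be the minimal free resolution of $X$, and put $M=\Coker(F_{2e}\to F_{2e-1})$.
As $X$ has no homology above degree $2e-1$, the quotient complex $F_{\ge2e-1}$ is a shift of the minimal resolution of $M$.
Thus $\Ext_R^n(M,k)\cong\Ext_R^{n+2e-1}(X,k)$ for $n\ge0$, compatibly with $S$.
The long exact sequence of the triangle now gives the required sequences.

Since $q>p$, the module $\Ker\psi$ has positive rank, and therefore $\cx_R(M)=c$.
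The long exact sequence also gives $\beta^R_n(M)\le p\,\beta^R_{n+2e-1}(k)+q\,\beta^R_n(k)$.
Hence
\[
B_R(M)\le(p+q)\sum_{n=0}^{c+2e-2}\binom{n+c-1}{c-1}=(p+q)\binom{2c+2e-2}{c}\le(p+q)4^{c+e-1}.\qedhere
\]
\end{proof}

We first show that the threshold in Theorem~\ref{growth} must grow linearly with $B$.

\begin{thm}\label{sharp1}
There are $R$-modules $M$ of complexity $c$, with $B_R(M)$ arbitrarily large, such that $\beta^R_n(M)<\beta^R_{n-1}(M)$ for some $n\ge B_R(M)/4^{c+1}$.
\end{thm}

\begin{proof}
Let $p\ge c^2$.
Let $\psi\colon S(-1)^{p+c-1}\to S^p$ be the band matrix whose $i$th row has $\chi_1,\ldots,\chi_c$ in columns $i,\ldots,i+c-1$ and zeros elsewhere.
It has rank $p$ at every nonzero point of $k^c$, so its maximal minors generate an ideal of grade $c$.
The Buchsbaum--Rim complex of $\psi$ is therefore acyclic \cite[Theorem~A2.10]{Ebook}, and $\Ker\psi$ is generated in degree $p+1$.
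For $0\le m\le p$ it follows that
\[
d_m:=\dim(\Coker\psi)_m=ps_m-(p+c-1)s_{m-1}=(p-m)\binom{m+c-2}{c-2}.
\]
For $1\le m\le p$, the inequality $d_m<d_{m-1}$ is equivalent to $(p-m)(c-2)<m$.
As $p\ge c^2$, it holds whenever $p-c/2\le m\le p$.

Let $M$ be the module given by Lemma~\ref{realize}.
The kernel of $\psi$ does not contribute to $\Ext^n_R(M,k)$ for $n\le2p-1$.
Hence
\[
\beta^R_{2p-1}(M)=\sum_{0\le i\le c/2}\binom c{2i}d_{p-i}<\sum_{0\le i\le c/2}\binom c{2i}d_{p-i-1}=\beta^R_{2p-3}(M).
\]
So $\beta_n^R(M)<\beta_{n-1}^R(M)$ for $n=2p-1$ or for $n=2p-2$, and in either case $n\ge p$.
On the other hand, $B_R(M)\le(2p+c-1)4^c\le4^{c+1}p$.
Finally, $B_R(M)\ge\beta_0^R(M)\ge cp$, which tends to infinity with $p$.
\end{proof}

Next we show that the double exponential in Theorem~\ref{critical} is necessary.
We use the following result.

\begin{thm}[{Koh \cite{Koh}}]\label{koh}
For every $r\ge1$ there is an ideal, generated by forms of degree at most two in a polynomial ring in at most $22r$ variables, that has a minimal first syzygy of degree at least $2^{2^{r-1}}$.
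\end{thm}

\begin{thm}\label{sharp2}
If $c\ge66$, there is an $R$-module $M$ of complexity $c$ with $B_R(M)\le8^c$ and
\[
\crdeg_R(M)\ge2^{2^{\lfloor c/22\rfloor-1}}.
\]
\end{thm}

\begin{proof}
Put $r=\lfloor c/22\rfloor\ge3$ and $\delta=2^{2^{r-1}}\ge16$.
The quotient by the ideal of Theorem~\ref{koh} has regularity at least $\delta-2$.
By repeated use of \eqref{eq:section}, a quotient of this ring by some linear forms has a nonzero socle element of degree $d\ge\delta-2$.
After eliminating the linear equations, this quotient has the form $k[\chi_1,\ldots,\chi_{c'}]/I$, where $c'\le c$ and $I$ is generated by quadrics.
Put
\[
J=IS+(\chi_{c'+1},\ldots,\chi_c)S_+.
\]
The surjection $S/J\to k[\chi_1,\ldots,\chi_{c'}]/I$ is bijective in degrees at least two.
So $S/J$ also has a nonzero socle element of degree $d$.

The ideal $J$ is generated by quadrics, and $\dim S_2\le c^2$.
Hence $S/J$ is the cokernel of a map $\psi\colon S(-2)^{c^2}\to S$.
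The module $M$ given by Lemma~\ref{realize} has complexity $c$ and satisfies $B_R(M)\le(1+c^2)4^{c+1}\le8^c$.
The socle element yields a nonzero class in $\Ext_R^{2d-3}(M,k)$ killed by $S_+$.
By Lemma~\ref{socle}, we conclude that $\crdeg_R(M)\ge2d-3\ge2\delta-7\ge\delta$.
\end{proof}

Theorems~\ref{critical} and \ref{sharp2} show that the critical degree is doubly exponential in the complexity in the worst case, but they do not determine the best exponent of $B$ for a fixed $c\ge3$.
We also do not know whether all $c$ Betti numbers in the definition of $B$ are needed.

\begin{ques}
Fix $c\ge3$, and let $M$ range over the modules of finite complete intersection dimension $g$ and complexity $c$ over all local rings.
For which $\gamma$ does one have $\crdeg_R(M)-g=O(B_R(M)^\gamma)$?
Is $\crdeg_R(M)-g$ bounded by a function of $\beta^R_g(M)$ and $\beta^R_{g+1}(M)$ alone?
\end{ques}

\end{document}
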